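\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{prop}{Proposition}
\newcommand{\J}{\mathcal J}
\begin{document}

\begin{center}
{\bf $Z$-SCALING OF JET PRODUCTION IN LOWEST-ORDER QCD:\\
EXACT SOLUTION AND LIMITS OF VALIDITY}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The $z$-scaling of inclusive jet spectra is studied analytically in lowest-order QCD.
For gluon exchange and parton densities $xf\propto x^{-1/2}(1-x)^b$, the hard-scattering
integral is shown to depend on energy and angle only through the resolution $\Omega$,
apart from a factor $\sqrt s$. A converse is proved, and the integral is evaluated in closed
form for all subprocesses. The solution gives a power law for $\psi(z)$ up to a bounded
factor and determines the fractal dimension, $\delta\simeq3/2$ for $b=4$.
Exact energy and angular independence of $\psi(z)$ is proved impossible for densities of
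the usual form. With rapidity bins integrated over, the customary $\delta=1$ overestimates
forward CDF data by up to a factor of 2.3, while $\delta=3/2$ agrees within 15\%.
\end{abstract}

\section{Introduction}

Since their observation at the ISR and the Sp$\bar{\rm p}$S, jets of large transverse
momentum have been the most direct probe of quark and gluon scattering. Their inclusive
spectra depend on the collision energy $\sqrt s$, the transverse momentum $p_T$ and the
rapidity $y$, and span many orders of magnitude. A regularity that links these variables
can serve as a reference in searches for new physics, provided one knows how accurately QCD
itself obeys it.

The $z$-scaling \cite{Zscal,TD00} is such a regularity. Tokarev and Dedovich \cite{TD04}
reported that the Tevatron Run II jet spectra fall on one curve $\psi(z)\sim z^{-\beta}$,
independent of energy and angle. They attributed deviations of the most forward points to
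the width of the rapidity bins. The analysis was extended to later CDF data \cite{TZD07} and
to the LHC, with the fractal dimension $\delta=1$ \cite{ZT20}, and was compared numerically
with next-to-leading order QCD \cite{TDZ12}. Radial scaling gives a different empirical
description \cite{Taylor}.

The closest analytic work is that of Wong and Wilk \cite{WW}. They approximated the
hard-scattering integral by a saddle point at the maximum of $(1-x_1)(1-x_2)$, which is also
the point that defines $z$. To our knowledge $z$-scaling has not been derived from QCD,
and it has not been decided whether it can be exact.

In this report we treat both questions at lowest order. We find a case in which the
dependence on that maximum is exact at all rapidities (Proposition 1), replace the
saddle-point approximation by a closed formula (Proposition 2), and prove a converse
(Proposition 3). We then obtain the parameters of $z$-scaling (Proposition 4) and show that
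the scaling of $\psi$ is necessarily approximate (Proposition 5). The comparisons with
data are hand calculations, and no proposition depends on them.

\section{Z-scaling}

We use the definitions of \cite{TD04}, with equal fractal dimensions $\delta>0$ for the two
beams, and neglect hadron and jet masses. Then $\eta=y$, the transverse energy released
in the constituent collision is $2p_T$, and
\begin{equation}
\psi(z)=\frac{\pi s}{\rho\,\sigma_{in}|J|}\,E\frac{d^3\sigma}{dp^3},\qquad
z=\frac{2p_T}{\rho\,\Omega},\qquad
\Omega=m\max\,[(1-x_1)(1-x_2)]^{\delta}.
\label{def}
\end{equation}
Here $\rho(s)$ is the jet multiplicity density, $\sigma_{in}(s)$ the inelastic cross
section, $m$ a mass constant, and $J=\partial(z,y)/\partial(\lambda_1,\lambda_2)$, where
\[
\lambda_{1,2}=\tau e^{\pm y},\qquad \tau=p_T/\sqrt s,\qquad \lambda_1+\lambda_2<1 .
\]
The maximum is taken over $x_{1,2}\le1$ subject to momentum conservation,
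$\lambda_1/x_1+\lambda_2/x_2=1$. We solve this constraint in terms of the partonic
scattering angle $\vartheta$:
\[
x_1=\frac{\lambda_1}{v},\qquad x_2=\frac{\lambda_2}{1-v},\qquad
v=\cos^2\frac\vartheta2,\qquad \xi\equiv v(1-v)=\frac{\sin^2\vartheta}{4}.
\]

Introduce the variables
\begin{equation}
w=\sqrt{(1-\lambda_1)(1-\lambda_2)}-\tau,\qquad \Lambda=1-w^2,\qquad
c=\frac{\lambda_1-\lambda_2}{\Lambda}.
\end{equation}
With $a_1=\sqrt{\lambda_1(1-\lambda_2)}$ and $a_2=\sqrt{\lambda_2(1-\lambda_1)}$ one has
$\Lambda=(a_1+a_2)^2$ and $c=(a_1-a_2)/(a_1+a_2)$. Thus $|c|<1$, and
\begin{equation}
\Lambda(1-c^2)=4\tau(\tau+w),\qquad
\epsilon\equiv1-\lambda_1-\lambda_2=w(w+2\tau).
\label{kin}
\end{equation}
Direct substitution gives
\[
(x_1+x_2-x_1x_2)\sin^2\vartheta=2(a_1^2+a_2^2)-2(a_1^2-a_2^2)\cos\vartheta
=\Lambda(1+c^2-2c\cos\vartheta),
\]
that is,
\begin{equation}
\omega\equiv(1-x_1)(1-x_2)=w^2-\Lambda\,\frac{(\cos\vartheta-c)^2}{\sin^2\vartheta}.
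\label{key}
\end{equation}
The two fractions cannot both exceed 1, so the allowed angles are those with
$\omega\ge0$. The maximum is at $\cos\vartheta=c$, which reproduces the known extremal
fractions \cite{WW}, and $\Omega=mw^{2\delta}$.

At fixed $y$ we have $\tau\,\partial w/\partial\tau=-\Lambda/[2(w+\tau)]$.
Definition (\ref{def}) therefore becomes
\begin{equation}
2\pi p_T^2\,E\frac{d^3\sigma}{dp^3}=\sigma_{in}\rho\,z\psi(z)\,\J,\qquad
z=\frac{2p_T}{m\rho\,w^{2\delta}},\qquad
\J=1+\frac{\delta\Lambda}{w(w+\tau)},
\label{zs}
\end{equation}
where $\J=\partial\ln z/\partial\ln p_T$.

\section{Jets at hadron colliders}

\subsection{Jet cross section}

At lowest order each outgoing parton is a jet, for cone and $k_T$ algorithms alike.
We take all scales proportional to $p_T$. Put $F_g=xf_g$, and $F_q=\frac49xf_q$ for each
quark and antiquark. The standard dijet formula \cite{ESW}, integrated over the rapidity
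$y'$ of the second jet with $|dy'|=dv/\xi$, gives
\begin{equation}
E\frac{d^3\sigma}{dp^3}=\frac{9\alpha_s^2}{2p_T^4}\,K,\qquad
K=\sum_{i,j}\int_{\lambda_1}^{1-\lambda_2}F_i(x_1)F_j(x_2)H_{ij}(\xi)\,\frac{dv}{\xi}.
\label{LO}
\end{equation}
The Born cross sections \cite{CKR,ESW}, summed over final states and over both jets, give
for five flavours
\begin{equation}
\begin{aligned}
H_{qq'}&=1-3\xi+\xi^2, & H_{qg}&=1-\tfrac{25}{9}\xi+\tfrac{11}{9}\xi^2,\\
H_{qq}&=1-\tfrac{10}{3}\xi+\xi^2, &
H_{gg}&=1-\tfrac{71}{27}\xi+\tfrac{77}{54}\xi^2+\tfrac23\xi^3,\\
H_{q\bar q}&=1-\tfrac43\xi-\tfrac23\xi^2-4\xi^3 .
\end{aligned}
\label{H}
\end{equation}
Here $q'$ is a quark or antiquark of another flavour. For an antiproton beam the second
parton is charge conjugated, so $H_{ij}$ is a symmetric matrix for both $pp$ and $\bar pp$.
On $0\le\xi\le1/4$ each $H_{ij}$ decreases strictly from 1 and stays at or above $11/48$.
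The common term 1 is the Rutherford limit of gluon exchange.

Write $F_i=x^{-1/2}(1-x)^bg_i(x)$ with $b>0$. Both $b$ and $g_i$ may depend on $p_T$.
Since $x_1x_2=\tau^2/\xi$ and $|dv|=\sqrt\xi\,d\vartheta$,
\begin{equation}
K=\frac1\tau\sum_{i,j}\int_{\omega>0}\omega^b\,g_i(x_1)g_j(x_2)H_{ij}\,d\vartheta .
\label{K}
\end{equation}

\subsection{Exact scaling}

\begin{prop}
For any function $G$ for which it exists, the integral $\int_{\omega>0}G(\omega)d\vartheta$
depends on $\lambda_1,\lambda_2$ only through $w$, that is, only through $\Omega$.
In particular
\begin{equation}
\int_{\omega>0}\omega^b\,d\vartheta=\Phi_b(w)\equiv\pi I_{w^2}(b+\tfrac12,\tfrac12),
\label{Phi}
\end{equation}
where $I$ is the regularized incomplete beta function.
\end{prop}

\begin{proof}
We use a trigonometric form of the Cauchy--Schl\"omilch substitution \cite{CS},
\[
t=\tan\gamma=\frac{\cos\vartheta-c}{\sin\vartheta},\qquad \omega=w^2-\Lambda t^2 .
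\]
As $dt/d\vartheta=-(1-c\cos\vartheta)/\sin^2\vartheta<0$, it maps $(0,\pi)$ one-to-one
onto $|\gamma|<\pi/2$. It is equivalent to $\cos(\vartheta+\gamma)=c\cos\gamma$, so by
continuity $\vartheta=\vartheta_0-\gamma$ with $\vartheta_0=\arccos(c\cos\gamma)$.
The angle $\vartheta_0$ is even in $\gamma$. Hence for any continuous $h$
\begin{equation}
\int_{\omega>0}G(\omega)h(\vartheta)\,d\vartheta
=\int_0^{\arcsin w}G(\omega)\,\frac{d}{d\gamma}
\left[\int_{\vartheta_0-\gamma}^{\vartheta_0+\gamma}h(\vartheta)\,d\vartheta\right]d\gamma .
\label{master}
\end{equation}
For $h=1$ the bracket is $2\gamma$ whatever the value of $c$. This proves the first claim.

For $G=\omega^b$, take $\omega$ as the integration variable and use Euler's integral:
\[
\sqrt\Lambda\int_0^{w^2}\frac{\omega^b\,d\omega}{(1-\omega)\sqrt{w^2-\omega}}
=B(b+1,\tfrac12)\,w^{2b+1}\sqrt\Lambda\;{}_2F_1(1,b+1;b+\tfrac32;w^2).
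\]
Formula (\ref{Phi}) follows from
$B_x(p,q)=p^{-1}x^p(1-x)^q\,{}_2F_1(1,p+q;p+1;x)$ \cite{DLMF} and
$(b+\frac12)B(b+1,\frac12)B(b+\frac12,\frac12)=\pi$.
\end{proof}

For $H_{ij}=1$ and constant $g_i$ we thus have $K\propto\Phi_b(w)/\tau$. In this case the
cross section at $(s,y)$ is exactly $\sqrt{s/s'}$ times the cross section at $y=0$, the same
$p_T$, and the lower energy $\sqrt{s'}=2p_T/(1-w)$.

\subsection{Complete set of subprocesses}

Below, $\langle\cdots\rangle$ denotes the average with the weight $\omega^bd\vartheta$.

\begin{prop}
If the $g_i$ are polynomials, then with the full kernels (\ref{H})
\[
\tau K=P\,\Phi_b(w)+Q\,w^{2b+1}/\sqrt\Lambda ,
\]
where $P$ and $Q$ are rational in $\lambda_1,\lambda_2,w^2$ and are given by the finite
procedure below. If the $g_i$ are non-negative constants with sum $g>0$, then
\begin{equation}
E\frac{d^3\sigma}{dp^3}=\frac{9\alpha_s^2g^2}{2}\,\frac{\sqrt s}{p_T^5}\,\Phi_b(w)\,R(w,c),
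\qquad R=\sum_{i,j}\frac{g_ig_j}{g^2}\langle H_{ij}\rangle .
\label{main}
\end{equation}
At fixed $w$ the factor $R$ is a polynomial of degree at most three in $c^2$. It increases
strictly with $|c|$, and $11/48<R<1$.
\end{prop}

\begin{proof}
The coefficient of $\omega^b$ in (\ref{K}) is rational in $v$, with poles only at $v=0,1$.
By partial fractions it is a finite combination of $\cos l\vartheta$, $v^{-k}$ and
$(1-v)^{-k}$.

For $h=\cos l\vartheta$, $l\ge1$, the bracket in (\ref{master}) is
$(2/l)\sin l\gamma\;T_l(c\cos\gamma)$, with $T_l$ the Chebyshev polynomial. Its derivative is a
polynomial in $\cos^2\gamma$. We therefore need only
$M_k=2\int_0^{\arcsin w}\omega^b\cos^{2k}\gamma\,d\gamma$. Integrating the derivative of
$\omega^{b+1}\cos^{2k+1}\gamma\,\sin\gamma$, which vanishes at both ends, gives
\begin{equation}
(k+1)M_{k+1}=[k+\tfrac12+(k-b)\Lambda]M_k+(b+\tfrac12-k)\Lambda M_{k-1}.
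\label{rec}
\end{equation}
The starting values are $M_0=\Phi_b$ and $M_{-1}=B(b+1,\frac12)w^{2b+1}/\sqrt\Lambda$.

For $v^{-k}$ put $\zeta=\tan(\vartheta/2)=\zeta_0e^{-\chi}$ with $\zeta_0^2=(1-c)/(1+c)$.
Then $t=\sqrt{1-c^2}\sinh\chi$ and $v^{-k}d\vartheta=2(1+\zeta^2)^{k-1}d\zeta$.
Since $\omega$ is even in $\chi$,
\[
\int\omega^b\,d\zeta^{2l+1}=\zeta_0^{2l+1}\int\omega^b\,d\sinh[(2l+1)\chi],
\]
each integral being taken in the increasing direction. The last sinh is an odd polynomial in
$t/\sqrt{1-c^2}$, and
\[
\int\omega^bt^{2l}dt=B(b+1,l+\tfrac12)\,w^{2b+2l+1}\Lambda^{-l-1/2}.
\]
The terms $(1-v)^{-k}$ follow by $c\to-c$. This proves the first claim.

For constant $g_i$ only $\cos l\vartheta$ with $l=0,2,4,6$ occur, so $R$ is at most cubic in
$c^2$. Its bounds are those of $H_{ij}$. Now let $c>0$, so that $\vartheta_0<\pi/2$. Then
\[
\sin^2(\vartheta_0+\gamma)-\sin^2(\vartheta_0-\gamma)=\sin2\vartheta_0\sin2\gamma>0 .
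\]
As $H_{ij}$ decreases, the bracket in (\ref{master}) with $h=H_{ij}$ decreases with
$\vartheta_0$, and so increases with $c$. Integration by parts expresses (\ref{master}) as
the integral of this bracket against the positive measure $-d\omega^b$, which is independent
of $c$. Hence $R$ increases with $c$.
\end{proof}

For example, $l=2$ together with (\ref{rec}) gives
\begin{equation}
4\langle\xi\rangle=m_1-c^2\Lambda\,[2b-1-2(b-1)m_1],\qquad m_1=M_1/M_0 .
\label{xi}
\end{equation}
Polynomial $g_i$ allow valence quarks, sea quarks and gluons to have different shapes.
They also approximate any $g_i$ continuous on $[0,1]$. By (\ref{K}) and (\ref{Phi}), the
ratio $\tau K/\Phi_b$ then converges uniformly over the whole phase space.

\subsection{Uniqueness}

Consider one effective density $F$ and one kernel $H$ in (\ref{LO}), as in the single
effective subprocess approximation \cite{CM}, but leave both arbitrary.

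\begin{prop}
Let $F=(1-x)^be(x)$, with $e$ positive and analytic on $(0,1]$, and let $H$ be positive and
smooth on $(0,1/4]$. Then $K$ is a function of $\tau$ times a function of $w$ if and only if
\[
F\propto x^{-a}(1-x)^b,\qquad H\propto\xi^{1/2-a}
\]
for some real $a$. If $H(0)$ is finite and non-zero, as for gluon exchange, then $a=1/2$.
\end{prop}

\begin{proof}
Put $a=-e'(1)/e(1)$ and normalize $F=x^{-a}(1-x)^bg(x)$ so that $g(1)=1$. Then $g'(1)=0$.
With $W(\vartheta)=\xi^{a-1/2}H$,
\[
K=\tau^{-2a}\,\Phi_b(w)\,\langle g(x_1)g(x_2)W\rangle .
\]
This proves sufficiency. For necessity, suppose that
\begin{equation}
\ln\langle g(x_1)g(x_2)W\rangle=A(2\tau)+\varphi(w).
\label{fact}
\end{equation}
The substitution
\begin{equation}
v=\lambda_1+\epsilon u,\qquad 1-x_1=\frac{\epsilon u}{v},\qquad
1-x_2=\frac{\epsilon(1-u)}{1-v},\qquad 0\le u\le1,
\label{u}
\end{equation}
shows that the left side is smooth in $(w,c)$ up to $w=0$, where the weight becomes
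$[u(1-u)]^bdu$. Fixing $\tau$, we see that $\varphi$ is smooth near zero, and we may take
$\varphi=\varphi_1w+\varphi_2w^2+\cdots$.

Now expand at fixed $c=\cos\vartheta_*$, writing $S=\sin\vartheta_*$. By (\ref{kin}),
\[
2\tau=\sqrt{S^2+c^2w^2}-w=S-w+\frac{c^2w^2}{2S}+O(w^4).
\]
In (\ref{master}) we have $\vartheta_0=\vartheta_*+c\gamma^2/(2S)+O(\gamma^4)$ and
$\langle\gamma^2\rangle=w^2/(2b+3)+O(w^4)$. Therefore
\[
\langle W\rangle=W+\frac{w^2}{2(2b+3)}\Big(W''+\frac{3c}{S}W'\Big)+O(w^4),
\]
with the right side taken at $\vartheta_*$. If $g=1+\kappa(1-x)^k+\cdots$, then (\ref{u})
gives the relative correction
\begin{equation}
\kappa\,(2w)^k\langle u^k\rangle
\Big(\tan^k\frac{\vartheta_*}2+\cot^k\frac{\vartheta_*}2\Big)+O(w^{k+1}),\qquad k\ge2 .
\label{gk}
\end{equation}

At order $w^0$, Eq.~(\ref{fact}) gives $A(S)=\ln W(\vartheta_*)$. At order $w$ it gives
$A'=\varphi_1$, so $W\propto e^{\varphi_1\sin\vartheta}$. At order $w^2$ it reads
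\[
\frac{\varphi_1^2(1-S^2)-\varphi_1S+3\varphi_1(1-S^2)/S}{2(2b+3)}
+{\rm const}\cdot\Big(\frac4{S^2}-2\Big)=\varphi_1\frac{1-S^2}{2S}+\varphi_2 .
\]
The coefficient of $S^2$ forces $\varphi_1=0$, so $W$ and $A$ are constant. The left side of
(\ref{fact}) is then independent of $c$. But (\ref{gk}) depends on $c$ unless $\kappa=0$.
Thus $g-1$ has no first non-zero Taylor coefficient at $x=1$, and $g\equiv1$ by analyticity.
\end{proof}

\section{$Z$-scaling in QCD and at Tevatron}

\subsection{Energy independence of $\psi$}

We now insert (\ref{main}) into the definition (\ref{zs}) of $\psi$.

\begin{prop}
In (\ref{main}) let $b$ be independent of $p_T$, and let $\alpha_s^2g^2\propto p_T^{3-n}$ with
$n>0$. Fix any $Y>0$. Then $z^\beta\psi$ lies between two positive constants for all $s$,
all $p_T$ and $|y|\le Y$ if and only if
\begin{equation}
\beta=n+1,\qquad \delta=\frac{b+1}{n},
\label{par}
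\end{equation}
and $\sigma_{in}\rho^\beta/\sqrt s$ lies between two positive constants.
\end{prop}

\begin{proof}
Euler's transformation gives $\Phi_b=B(b+1,\frac12)w^{2b+1}\mathcal F$, where
$\mathcal F={}_2F_1(b+\frac12,\frac12;b+\frac32;w^2)$ increases from 1 to
$\pi/B(b+1,\frac12)$. Equations (\ref{zs}) and (\ref{main}) yield exactly
\begin{equation}
z^\beta\psi={\rm const}\cdot\frac{\sqrt s}{\sigma_{in}\rho^\beta}\;
p_T^{\beta-1-n}\,w^{2b+2-2\delta(\beta-1)}\;\Xi,\qquad \Xi=\frac{\mathcal FR}{w\J}.
\label{Xi}
\end{equation}
At fixed $y$ the quantity $w+\tau$ decreases from 1 to $1/(2\cosh y)$ as $\tau$ grows. Hence
$\min(1,\delta)\le w\J\le1+2\delta\cosh Y$, and $\Xi$ is bounded above and away from zero.
This proves sufficiency. Conversely, at fixed $s$ and $y=0$ the limits $p_T\to0$ and $w\to0$
force both exponents in (\ref{Xi}) to vanish. The condition on $\rho$ then follows.
\end{proof}

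The one-loop running of $\alpha_s^2$ gives $n\simeq3+23\alpha_s/(3\pi)\simeq3.3$ near 100~GeV,
if the evolution of $g$ is neglected. For all comparisons below we take $b=4$, a round value
chosen by inspection of the data. Then (\ref{par}) gives $\delta\simeq3/2$ and
$\beta\simeq4.3$. We use the kernel $H_{qg}$ and replace $R$ by $H_{qg}(\langle\xi\rangle)$,
with $\langle\xi\rangle$ from (\ref{xi}). This changes $R$ by
$\frac{11}9{\rm Var}\,\xi<0.02$. The universal factor is elementary,
\[
\Phi_4=2\arcsin w-2w\sqrt{1-w^2}\,
\big(1+\tfrac23w^2+\tfrac8{15}w^4+\tfrac{16}{35}w^6\big).
\]

For central jets at 1960~GeV, $\Xi$ falls from 0.9 to 0.3 between $p_T=62$ and 344~GeV,
while the integrated spectrum falls by a factor of $5\times10^4$. The power law is thus
a good first approximation, with a local slope somewhat above $\beta$.

Table 1 compares (\ref{main}) with ratios of cross sections at equal $p_T$, in which
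$\alpha_s$ and $g$ cancel. The D0 ratio between 1800 and 630~GeV \cite{D0} is reproduced
within about 13\% up to $p_T=100$~GeV. It is overestimated in the last bin, so one exponent
$b$ is probably too crude there. Very forward CMS jets at 7~TeV \cite{CMS} follow from central
Tevatron jets at roughly the level of the CMS errors. No correction is made for the
different jet radii, 0.5 and 0.7.

\subsection{Angular independence of $\psi$}

One might hope to remove the factor $\Xi$ by choosing other densities or another $\psi$.
This is not possible, even at a single $p_T$, where evolution plays no role.

\begin{prop}
Consider (\ref{LO}), (\ref{H}) for $pp$ or $\bar pp$ at one value of $p_T$. Let
$F_i=(1-x)^{b_i}e_i(x)$, with $b_i>0$ and $e_i$ positive and analytic on $(0,1]$. Let the gluon
exponent exceed $b=\min b_i$. Let $\delta>0$, and let $\rho(s)$ be bounded away from zero
and $o(s^\delta)$ as $s\to\infty$. Then no functions $\psi(z)$ and $\sigma_{in}(s)$ satisfy
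(\ref{zs}) for all $s$ and $y$. If $\rho\propto s^\Delta$ with $0\le\Delta<\delta$, they do not
exist in any open region of the $(s,y)$ plane.
\end{prop}

\begin{proof}
Put $L=\ln(K/\J)$. At fixed $p_T$, Eq.~(\ref{zs}) requires
\begin{equation}
L=A(\tau)+\ell\big(\rho^{1/(2\delta)}w\big)
\label{Lform}
\end{equation}
for some functions $A$ and $\ell$. We let $w\to0$ at fixed $\tau<1/2$. By (\ref{u}),
\[
K=\sum_{i,j}\epsilon^{b_i+b_j+1}\int_0^1
\frac{u^{b_i}(1-u)^{b_j}\,e_i(x_1)e_j(x_2)H_{ij}(\xi)}{v^{b_i+1}(1-v)^{b_j+1}}\,du .
\]
In this limit $v\to v_0$, where $v_0(1-v_0)=\tau^2$. Call a parton leading if $b_i=b$, and put
$H=\sum e_i(1)e_j(1)H_{ij}$, summed over leading pairs. Let $d$ be the smaller of 1 and the least
positive $b_j-b$. Then
\[
L=(2b+2)\ln w+L_0(\tau)+L_1(\tau)\,w^d+o(w^d).
\]
One value of $\tau$ fixes the expansion of $\ell$ at zero, so (\ref{Lform}) implies
\begin{equation}
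L_1(\tau)=C\rho^{d/(2\delta)}
\label{L1}
\end{equation}
with a constant $C$. As $\tau\to0$ the right side is $o(\tau^{-d})$, and it tends to zero only
if $C=0$.

If $d<1$, then $L_1$ equals $(2\tau)^d[v_0^{-d}+(1-v_0)^{-d}]$ times a positive combination of
the ratios $H_{ij}(\tau^2)/H(\tau^2)$. It grows as $\tau^{-d}$, contradicting (\ref{L1}).

Let $d=1$. With the weight $[u(1-u)]^b$ the mean of $u$ is $1/2$. To first order in $\epsilon$
the means of $\xi$, $1-x_1$ and $1-x_2$ are then $\tau^2+\epsilon/2$, $\epsilon/(2v_0)$ and
$\epsilon/(2-2v_0)$. Using the symmetry of $H_{ij}$ and $1/v_0+1/(1-v_0)=\tau^{-2}$, we get
\[
K\propto\frac{\epsilon^{2b+1}}{\tau^{2b+2}}
\Big[H+\frac\epsilon2\Big(H'-\frac{b+1}{\tau^2}H\Big)+\frac{\epsilon N}{\tau^2}
+o(\epsilon)\Big]_{\xi=\tau^2}.
\]
Here $N=\sum e_i(1)n_jH_{ij}$, summed over leading $i$ and all $j$. The coefficient $n_j$ is
$-e_j'(1)/2$ for leading $j$, $e_j(1)/2$ if $b_j=b+1$, and zero otherwise. Inserting
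\[
\epsilon=2\tau w\Big(1+\frac w{2\tau}\Big),\qquad
\J=\frac{\delta}{w\tau}\Big[1+\frac{w\tau}\delta-\frac w\tau+O(w^2)\Big]
\]
gives
\[
L_1=\frac{D(\tau^2)}{\tau H(\tau^2)},\qquad
D(\xi)=\frac H2+\xi H'+2N-\frac{\xi H}{\delta}.
\]
Equation (\ref{L1}) first requires $D(0)=0$. Then $L_1\to0$, so $C=0$ and the polynomial $D$
vanishes identically.

All leading partons are quarks or antiquarks. If $H$ contains $H_{q\bar q}$, it has degree
three. Then $D$ has degree four and cannot vanish. Otherwise $H$ is quadratic with a positive
leading coefficient, and $-\xi H/\delta$ has a negative cubic term. A cubic term in $N$ can then
come only from $H_{q\bar q}$ with non-leading $j$, and it is also negative. Again
$D\not\equiv0$. This proves the first claim.

For $\rho\propto s^\Delta$, Eq.~(\ref{Lform}) is equivalent to
$\partial_w(\tau\partial_\tau+\nu w\partial_w)L=0$ with $\nu=\Delta/\delta$. The function $L$ is
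analytic in the triangle $\tau>0$, $0<w<1-2\tau$. If the equation holds in an open subset, it
holds in the whole triangle. The lines $\tau={\rm const}$ and the curves $w\propto\tau^\nu$
meet the triangle in connected arcs. So (\ref{Lform}) would hold globally, which has been excluded.
\end{proof}

We now examine the forward deviations noted in \cite{TD04}. Integrating (\ref{zs}) over
$p_T$ gives
\begin{equation}
\Sigma(p_T,y)\equiv\int_{p_T}\frac{d^2\sigma}{dp_T'dy}\,dp_T'
=\sigma_{in}\rho\int_z^\infty\psi(z')\,dz' .
\label{Sig}
\end{equation}
At one energy $\Sigma$ should therefore depend only on $Z=p_T/w^{2\delta}$. At a $p_T$ bin edge
its rapidity average is simply a sum of measured bins. The central data determine the
function of $Z$, which can then be averaged over a forward bin of any width.

Table 2 lists these sums for the CDF data \cite{CDF} at $0.1<|y|<0.7$. We represent this bin by
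its mean $\cosh y=1.097$, with an estimated error of at most 3\% up to 344~GeV. For $\delta=1$
the entries from 62 to 344~GeV obey
\[
\Sigma=28.3\ {\rm nb}\times(Z/100\ {\rm GeV})^{-4.3}
\]
within 4\%, in accord with the power law of \cite{TD04}. Table 3 gives the average of this
function over $1.6<|y|<2.1$. It exceeds the measurement by a factor that grows from 1.3 to 2.3.
The bin width is fully included, so it does not explain the deviation. A
rapidity-dependent normalization of $\psi$ would not remove the growth with $p_T$ either.

The systematic error of the forward data rises from 12\% to about 35\% over this range. If the
forward and central errors were independent, each excess would be about two standard
deviations. A common energy-scale error, however, largely cancels. Multiplying all $p_T$ by $1+r$
changes the logarithm of the excess by $-4.3\,r(\J_{\rm forw}-\J_{\rm cent})$, with both factors
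taken at equal $Z$. For $r=3\%$ this is 2--11\%. Removing the excess would require a
relative miscalibration of the two regions by 4--7\%. We have not used the covariance matrix
and claim no overall significance.

Formula (\ref{main}) reproduces the four forward values within about 1\%, 1\%, 9\% and 25\%.
With $\delta=3/2$, the value given by (\ref{par}), relation (\ref{Sig}) itself holds within 15\%.

\subsection{Jet multiplicity density $dN/d\eta$}

The jet multiplicity density is not a well-defined observable, and its power-like growth
with energy in \cite{TD04} is an empirical finding. Proposition 4 gives, up to a bounded factor,
\begin{equation}
\rho(s)\propto\big(\sqrt s/\sigma_{in}\big)^{1/\beta}.
\end{equation}
In the solution (\ref{main}) the growth of $\rho$ thus reflects the small-$x$ rise of the
parton densities. For $\sigma_{in}\propto s^{0.1}$ and $\beta=4.3$ one finds
$\rho\propto s^{0.09}$, well within the hypotheses of Proposition 5.

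\section{Conclusion}

The resolution $\Omega$ has an exact meaning in two-body kinematics: it alone determines how
$(1-x_1)(1-x_2)$ is distributed over the scattering angle. This yields an exactly scaling jet
cross section, unique among the one-channel models of Proposition 3, and a closed form of the
complete lowest-order cross section.

For densities $x^{-1/2}(1-x)^b$ the power law of $\psi$, its energy and angular independence,
and the growth of $\rho$ all follow up to an explicit bounded factor, with $\delta=(b+1)/n$.
Exact scaling of $\psi$ is impossible under the hypotheses of Proposition 5. A moderate
violation of $z$-scaling is therefore not in itself a sign of new physics.

The propositions concern lowest order only. The comparison with CDF data favours
$\delta\simeq3/2$ over $\delta=1$, but a fit with correlated errors is needed to turn it into a
measurement.

\newpage
\begin{center}
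\small
\begin{tabular}{l|cccc|ccc}
\hline
 & \multicolumn{4}{c|}{1800 GeV / 630 GeV} & \multicolumn{3}{c}{7000 GeV / 1800 GeV}\\
$p_T$, GeV & 64.7 & 85.2 & 100.5 & 136.2 & 63.2 & 101 & 132\\
\hline
measured & 19.2(9) & 35(2) & 46(5) & 120(25) & 0.61(13) & 0.25(7) & 0.12(4)\\
Eq.~(\ref{main}) & 18 & 32 & 52 & 187 & 0.77 & 0.31 & 0.14\\
\hline
\end{tabular}
\end{center}
{\bf Table 1.} Ratios of $d^2\sigma/dp_Td\eta$ at equal $p_T$. The D0 jets have $|\eta|<0.5$ and
the CMS jets $3.2<|\eta|<4.7$. The 1800~GeV spectrum is recovered from the 630~GeV spectrum and
the scaled ratio in \cite{D0}, and moved to the listed $p_T$ with a local power law. The errors are
the statistical ones at 630~GeV (left) and the symmetrized CMS ones (right).

\bigskip
\begin{center}
\small
\begin{tabular}{ccc|ccc|ccc}
\hline
$p_T$ & $w$ & $\Sigma$ & $p_T$ & $w$ & $\Sigma$ & $p_T$ & $w$ & $\Sigma$\\
\hline
62  & 0.9335 & 119  & 127 & 0.8636 & 2.92   & 259 & 0.7208 & $2.80\cdot10^{-2}$\\
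72  & 0.9228 & 57.7 & 146 & 0.8432 & 1.30   & 298 & 0.6783 & $9.03\cdot10^{-3}$\\
83  & 0.9110 & 28.1 & 169 & 0.8183 & 0.534  & 344 & 0.6280 & $2.45\cdot10^{-3}$\\
96  & 0.8970 & 13.3 & 195 & 0.7902 & 0.214  & 396 & 0.5709 & $5.35\cdot10^{-4}$\\
110 & 0.8819 & 6.45 & 224 & 0.7588 & 0.0830 & 457 & 0.5035 & $9.7\cdot10^{-5}$\\
\hline
\end{tabular}
\end{center}
{\bf Table 2.} Integrated CDF spectrum $\Sigma$ (nb) above $p_T$ (GeV) for $0.1<|y|<0.7$ at
1960~GeV \cite{CDF}. The bin values behind this table, and the forward bins 72--83, 127--146 and
195--224~GeV used in Table 3, are quoted from memory and have not been collated with the
printed tables.

\bigskip
\begin{center}
\small
\begin{tabular}{l|cccc}
\hline
$p_T$, GeV & 62 & 96 & 146 & 195\\
\hline
CDF data & 46.0 & 2.87 & 0.0849 & $2.79\cdot10^{-3}$\\
$z$-scaling, $\delta=1$ & 60 & 3.9 & 0.144 & $6.5\cdot10^{-3}$\\
$z$-scaling, $\delta=3/2$ & 45 & 2.6 & 0.082 & $3.2\cdot10^{-3}$\\
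Eq.~(\ref{main}), $b=4$, $n=3.3$ & 46 & 2.9 & 0.092 & $3.5\cdot10^{-3}$\\
\hline
\end{tabular}
\end{center}
{\bf Table 3.} $\Sigma$ (nb) averaged over $1.6<|y|<2.1$. Rapidity averages use Simpson's rule.
The row $\delta=3/2$ interpolates Table 2 linearly in $\ln\Sigma$ against $\ln Z$. The last row is
the calculated forward-to-central ratio times the central value at the same $p_T$.
The numerical accuracy is a few per cent.

\end{document}
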